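\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{tikz-cd}
\usepackage{hyperref}
\numberwithin{equation}{section}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Ainf}{A_{\mathrm{inf}}}
\DeclareMathOperator{\tc}{TC}
\DeclareMathOperator{\thh}{THH}
\DeclareMathOperator{\hh}{HH}
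\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\perf}{Perf}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\proj}{Proj}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator*{\colim}{colim}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{Integral $K$-Theory of Cuspidal Curves Over a Perfectoid Base\\ and $K$-Regularity of Perfectoid Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the algebraic $K$-groups of the curve $y^a=x^b$, relative to the cusp, over an arbitrary perfectoid ring and with integral coefficients. Riggenbach computed the profinitely completed groups under the assumption that the completed $K$-theory of the base is $\mathbb{A}^1$-invariant. We show that this assumption always holds, even before completion: every smooth algebra over a perfectoid ring is $K$-regular.
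\end{abstract}

\tableofcontents

\section{Introduction}

The goal of this paper is to determine the $K$-groups of cuspidal curves over all perfectoid rings. Fix a prime $p$, a perfectoid ring $R$ in the sense of \cite[Definition 3.5]{BMS1}, and coprime integers $a,b\geq 2$. Put $A=R[x,y]/(y^a-x^b)$. As $R$ is a retract of $A$, the spectrum $K(A)$ is the product of $K(R)$ and the relative term $K(A,(x,y))$, and it is this term that we compute.

Hesselholt and Nikolaus \cite{HN} computed it over perfect $\FF_p$-algebras, and Hesselholt \cite{Hes} and Angeltveit \cite{Ang} treated regular $\FF_p$-algebras. Riggenbach \cite[Theorem 1.1]{Rig} computed its profinite completion over those perfectoid rings for which $K(R;\widehat{\ZZ})\simeq K(R[t];\widehat{\ZZ})$. By work of Antieau, Mathew and Morrow \cite[Theorem 1.5]{AMM}, that hypothesis holds when $R$ is an algebra over a perfectoid valuation ring. The uncompleted groups are left as a problem in the introduction of \cite{Rig}. We remove both the hypothesis and the completion.

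The statement needs some notation. Let $l(m)$ be the number of pairs of positive integers $(i,j)$ with $ai+bj=m$. For $S=\{m\geq 1: l(m)\leq r\}$ put
\[\WW(r)=\WW_S(R)/(V_a\WW_{S/a}(R)+V_b\WW_{S/b}(R)),\]
so that $\WW(r)=0$ for $r<0$. Restriction of Witt vectors gives surjections $\WW(r)\to\WW(r-1)$. Let $\Omega^j=\Omega^j_{R[1/p]/\QQ}$ be the module of algebraic K\"ahler $j$-forms, and let $c=(a-1)(b-1)/2$. Define $\QQ$-vector spaces $D_0=0$ and
\[D_n=(\Omega^n)^{\oplus c}\oplus\bigoplus_{0<2j<n}(\Omega^{n-2j})^{\oplus 2c}\qquad(n>0).\]

\begin{thm}\label{thm:main}
Let $R$ be any perfectoid ring.
\begin{enumerate}
\item For all $r$ we have $K_{2r}(A,(x,y);\widehat{\ZZ})\cong\WW(r)$ and $K_{2r+1}(A,(x,y);\widehat{\ZZ})=0$.
\item The integral groups $K_n(A,(x,y))$ vanish for $n<0$, and for $r\geq0$
\begin{align*}
K_{2r}(A,(x,y))&\cong\ker\big(\WW(r)\to\WW(r-1)[1/p]\big)\oplus D_{2r},\\
K_{2r+1}(A,(x,y))&\cong\big(\WW(r)\otimes\QQ_p/\ZZ_p\big)\oplus D_{2r+1}.
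\end{align*}
\end{enumerate}
\end{thm}

When $p=0$ in $R$, part (2) is the theorem of \cite{HN}. The new input for both parts is a result about the affine line. Recall that a ring $B$ is \emph{$K$-regular} if $K(B)\to K(B[t_1,\dots,t_n])$ is an equivalence for all $n$. Throughout, $K$ is nonconnective $K$-theory.

\begin{thm}\label{thm:regular}
Let $T$ be a perfectoid ring, or more generally the quotient of a perfectoid ring by any radical ideal. Then every smooth $T$-algebra is $K$-regular. In particular, perfectoid Tate rings are $K$-regular.
\end{thm}

In \cite[Theorem 1.5]{AMM} this is proved for perfect $\FF_p$-algebras, and with $\FF_p$-coefficients for perfectoid algebras over a perfectoid valuation ring. Theorem~\ref{thm:regular} needs no base valuation ring and no coefficients, and its proof does not use that theorem. The statement about Tate rings is invisible modulo $p$. It is a $p$-adic counterpart of the $K$-regularity of commutative $C^*$-algebras, due to Corti\~nas and Thom \cite{CT}; see also Aoki \cite{Aok}.

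\begin{rem}
Here is the idea of the proof of Theorem~\ref{thm:regular}. A class in $NK$ with support dies on some blow-up, as in the work of Kerz, Strunk and Tamme \cite{KST} and Dahlhausen \cite{Dah}. No class dies on a \emph{derived} blow-up. We show that the two kinds of blow-up agree in the limit, in the sense of almost mathematics. This is direct when the generators of the center have compatible $p$-power roots. The general case rests on Proposition~\ref{prop:two}, which approximates the absolute value of an arbitrary element of $R$, up to an arbitrarily small power, using only two elements of the tilt.
\end{rem}

\begin{rem}
The $p$-adic calculation in Subsection~\ref{ssec:padic} is that of \cite{Rig} and \cite{HN}. We repeat its last step because we also need it for a truncation. The results of \cite{Rig} on the $p$-completed curve $A^\wedge_p$ are not revisited here.
\end{rem}

\section{The two pullback squares}\label{sec:squares}

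This section splits Theorem~\ref{thm:main} into a calculation in topological cyclic homology and a statement about the affine line. Embed $A$ in $R[t]$ by $x\mapsto t^a$ and $y\mapsto t^b$, and let $X=\tc(A,R[t])$ be the fiber of the induced map on integral topological cyclic homology. We use the squares
\[
\begin{tikzcd}
K(A)\arrow[r]\arrow[d]&\tc(A)\arrow[d]\\
K(R[t])\arrow[r]&\tc(R[t])
\end{tikzcd}
\qquad\qquad
\begin{tikzcd}
X\arrow[r]\arrow[d]&X[1/p]\arrow[d]\\
X^\wedge_p\arrow[r]&X^\wedge_p[1/p].
\end{tikzcd}
\]
The left square is a pullback over any base ring, by the cdh descent theorem of Land and Tamme \cite{LT}; see \cite[Section 2]{Rig}. It gives a fiber sequence
\begin{equation}\label{eqn:fiber}
X\longrightarrow K(A,(x,y))\longrightarrow K(R[t],(t)).
\end{equation}
The right square is the arithmetic pullback square. Section~\ref{sec:tc} computes the three corners that determine $X$, and Section~\ref{sec:line} prepares the proof that the last term of \eqref{eqn:fiber} vanishes.

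We fix notation for $R$. Write $R=\Ainf/\xi$, where $\Ainf=W(R^\flat)$ and $\xi=p-[\varpi]\eta$ with $\varpi\in R^\flat$ and $\eta\in\Ainf^\times$. Then $\varpi^\sharp$ is a unit multiple of $p$, the ring $R^\flat$ is $\varpi$-adically complete, and $\sharp$ induces $R^\flat/\varpi\cong R/p$.

\section{The topological cyclic homology computation}\label{sec:tc}

\subsection{The weight decomposition}

We recall the following from \cite[Section 1]{HN} and \cite[Section 3]{Hes}. The cyclotomic spectrum $Y=\thh(A,R[t])$ decomposes as
\[Y\simeq\bigoplus_{m\geq1}Y_m,\qquad Y_m=\Sigma^{-1}\thh(R)\otimes B_m,\]
and the Frobenius at a prime $q$ multiplies the weight $m$ by $q$. Here $B_m$ is a pointed $\TT$-space built from finitely many cells with finite isotropy. Let $G$ be the set of $m\geq 1$ divisible by neither $a$ nor $b$. By \cite[Theorem 1]{HN}, the reduced homology of $B_m$ is as follows.
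\begin{itemize}
\item For $m\in G$ it is $\ZZ$ in degrees $2l(m)$ and $2l(m)+1$, and Connes' operator is multiplication by $\pm m$.
\item For $m\notin G$ it is finite and lies in degrees $\geq 2l(m)$.
\end{itemize}

Since $l(km)\geq l(m)$, the weights with $l(m)\geq r$ span a cyclotomic subspectrum $Y^{\geq r}$. The quotient $Y^{<r}$ has finitely many weights, because $l(m)\to\infty$. Put $X^{\geq r}=\tc(Y^{\geq r})$ and $X^{<r}=\tc(Y^{<r})$.

\begin{lem}\label{lem:filtration}
The spectra $X$, $X^{\geq r}$ and $X^{<r}$ have filtrations by weight, finite in each range of degrees, whose graded pieces are the $\Sigma(Y_m)_{h\TT}$ for the weights $m$ that occur. In particular $X$ is connective and $p$-local, and $X^{\geq r}$ is $2r$-connective.
\end{lem}
\begin{proof}
Filter by the cyclotomic subspectra of weight $\geq k$, whose connectivity tends to infinity with $k$. The graded pieces have zero Frobenius. By the formula of Nikolaus and Scholze \cite[Section II.4]{NS}, the $\tc$ of such a piece is the fiber of the canonical map from $Y_m^{h\TT}$ to the profinite completion of $Y_m^{t\TT}$. Now $Y_m^{t\TT}$ is already $p$-complete, being a finite extension of shifts of spectra $\thh(R)^{tC_k}$. So the fiber is $\Sigma(Y_m)_{h\TT}$, which is $p$-local and $2l(m)$-connective.
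\end{proof}

\subsection{\texorpdfstring{The $p$-adic groups}{The p-adic groups}}\label{ssec:padic}

\begin{prop}\label{prop:padic}
The odd homotopy groups of $X^\wedge_p$ vanish. There are isomorphisms $\pi_{2r}X^\wedge_p\cong\WW(r)$ and $\pi_{2r}(X^{<r})^\wedge_p\cong\WW(r-1)$ under which $X\to X^{<r}$ induces the restriction map.
\end{prop}
\begin{proof}
We $p$-complete all spectra in this proof. By symmetry assume $p\nmid b$. Write $a=a'p^u$ and $m=m'p^\nu$ with $a'$ and $m'$ prime to $p$. For $s\geq0$ define
\[h(s)=\begin{cases}s&\text{if }a'\nmid m'\text{ and }b\nmid m',\\ \min(s,u)&\text{if }a'\mid m'\text{ and }b\nmid m',\\ 0&\text{if }b\mid m'.\end{cases}\]
Let $s$ be the number of $\nu\geq 0$ with $l(m'p^\nu)\leq r$, and let $s'$ be the corresponding number for $r-1$. The $p$-typical decomposition of big Witt vectors identifies $\WW(r)\to\WW(r-1)$ with the product over $m'$ of the restriction maps $W_{h(s)}(R)\to W_{h(s')}(R)$.

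Let $E=\thh(R;\ZZ_p)$. By \cite[Section 6]{BMS2} we have $\pi_*E^{h\TT}=\Ainf[\sigma,\tau]/(\sigma\tau-\xi)$ with $|\sigma|=2$ and $|\tau|=-2$, and the Frobenius $E\to E^{tC_p}$ is a connective cover of an even spectrum. Angeltveit's theorem \cite[Theorem 2.1]{Ang} gives the following description of $Y_m$; see \cite[Section 3.1]{Rig}. It vanishes if $b\mid m$, and otherwise
\[Y_m\simeq\Sigma^{2l(m)-1}\operatorname{cofib}\big(E\otimes(\TT/C_{m/a})_+\to E\otimes(\TT/C_m)_+\big),\]
where the source is zero if $a\nmid m$. The spectrum $(\TT/C_m)_+$ is the fiber of $S^0\to S^{\mathbb{C}(m)}$, whose Euler class is $\tau\phi(\xi)\cdots\phi^\nu(\xi)$ up to a unit; compare \cite[Sections 3.2 and 4.1]{Rig}. Hence, for $b\nmid m$,
\[Y_m^{h\TT}\simeq\Sigma^{2l(m)}E^{h\TT}/e_m,\qquad e_m=\begin{cases}\tau\phi(\xi)\cdots\phi^\nu(\xi)&\text{if }a\nmid m,\\ \phi^{\nu-u+1}(\xi)\cdots\phi^\nu(\xi)&\text{if }a\mid m,\end{cases}\]
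and likewise for the Tate construction. All these spectra are even.

Fix $m'$, and put $H_\nu=\pi_{2r}Y_m^{h\TT}$ and $T_\nu=\pi_{2r}Y_m^{t\TT}$. Then $T_0=0$. For $\nu\geq s$ the map $\mathrm{can}\colon H_\nu\to T_\nu$ is bijective, since its spectrum-level fiber is $2l(m)$-connective. By \cite[Lemma 2]{HN}, the Frobenius of $Y_m$ is that of $E$ tensored with $\Sigma^{-1}B_m$, so its fiber lies in degrees $\leq 2l(m)-2$. Hence $\phi\colon H_\nu\to T_{\nu+1}$ is bijective for $\nu<s$.

Solving the equations $\mathrm{can}(z_{\nu+1})-\phi(z_\nu)=y_{\nu+1}$ upwards and downwards from $\nu=s-1$ shows that $\mathrm{can}-\phi\colon\prod H_\nu\to\prod T_\nu$ is onto, and that its kernel projects isomorphically to $H_{s-1}$. Here $H_{-1}=0$. The same argument applies to the products over $\nu<s'$, with kernel $H_{s'-1}$. So the odd groups of $X$ vanish, and the $m'$-component of $\pi_{2r}X\to\pi_{2r}X^{<r}$ is
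\[(\phi^{-1}\mathrm{can})^{s-s'}\colon H_{s-1}\to H_{s'-1}.\]
This map is onto because $\pi_{2r-1}X^{\geq r}=0$.

Let $\Ainf$ act on $H_\nu$ and $T_\nu$ through $\phi^\nu$, so that $\mathrm{can}$ and $\phi$ are linear. For $\nu<s$ the formula for $e_m$ gives
\[H_\nu\cong\Ainf/\xi\phi^{-1}(\xi)\cdots\phi^{1-h}(\xi)\cong W_h(R),\qquad h=h(\nu+1),\]
where the second isomorphism is compatible with restriction \cite[Section 3]{BMS1}. A surjection of cyclic modules is the projection followed by multiplication by a unit. Absorbing that unit into the identification of the target finishes the proof.
\end{proof}

\subsection{The rational groups}

For $m\in G$ the spectrum $\Sigma^\infty B_m$ has cells in dimensions $2l(m)$ and $2l(m)+1$. Collapsing onto the top cell gives a map
\[\gamma_m\colon X\to Y^{h\TT}\to Y_m\to\Sigma^{2l(m)}\thh(R),\]
which factors through $X^{<r}$ if $l(m)<r$.

\begin{prop}\label{prop:ghost}
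The maps
\[\gamma\colon X\to\prod_{m\in G}\Sigma^{2l(m)}\thh(R)\qquad\text{and}\qquad X^{<r}\to\prod_{m\in G,\ l(m)<r}\Sigma^{2l(m)}\thh(R)\]
are equivalences after inverting $p$, and also after $p$-completing and then inverting $p$.
\end{prop}
\begin{proof}
Call a map an isogeny if each homotopy group of its cofiber has finite exponent. All spectra involved are $p$-local, so it suffices to show that the two maps are isogenies. They respect the weight filtrations, so by Lemma~\ref{lem:filtration} we may check this in each weight.

For $m\notin G$ the homology of $B_m$ is finite, and the homotopy orbit spectral sequence shows that each homotopy group of $(Y_m)_{h\TT}$ has finite exponent.

For $m\in G$, extend the bottom cell to an equivariant map $\TT_+\otimes S^{2l(m)}\to\Sigma^\infty B_m$. It has degree $1$ on the bottom cell and degree $\pm m$ on the top cell. So it induces an isogeny $\Sigma^{2l(m)}\thh(R)\to\Sigma(Y_m)_{h\TT}$. On the graded piece, $\gamma_m$ is the circle transfer followed by the collapse. For $\TT_+\otimes S^{2l(m)}$ in place of $B_m$, the transfer followed by the collapse is an equivalence. By naturality, the composite of our isogeny with $\gamma_m$ is $\pm m$ times an equivalence. Thus $\gamma_m$ is an isogeny on the graded piece.
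\end{proof}

\section{\texorpdfstring{The $K$-theory of the affine line}{The K-theory of the affine line}}\label{sec:line}

The first two subsections are commutative algebra, and the last two apply it to $K$-theory. We use three standard facts.
\begin{itemize}
\item Perfectoid rings are reduced \cite[Section 2.1]{CS}.
\item The derived $p$-completed tensor product $\widehat\otimes$ of two perfectoid rings over a third is perfectoid, and in particular discrete. This follows by tilting from the Tor-independence of perfect rings \cite[Lemma 3.16]{BSW}.
\item If $P\to P_0$ is a $p$-complete arc cover of perfectoid rings, then $P$ is the equalizer of $P_0\rightrightarrows P_0\widehat\otimes_PP_0$. Such covers are stable under completed base change. The ring $R$ has such a cover $R\to R_0=\prod_iV_i$, where the $V_i$ are perfectoid valuation rings of rank at most one \cite[Remark 8.9 and Proposition 8.10]{BS}.
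\end{itemize}

Fix this cover, put $R_1=R_0\widehat\otimes_RR_0$, and choose an absolute value on each $V_i$. \emph{An inequality between absolute values is understood to hold in every $V_i$.} For $v\in R^\flat$ put $|v|=|v^\sharp|$. This comes from the valuation of $V_i^\flat$, so it is ultrametric on $R^\flat$. For a finite tuple put $\|v\|=\max_j|v_j|$. If $v\in R^\flat$ and $\epsilon\in\NN[1/p]$, we also write $v^\epsilon$ for the image of $(v^\epsilon)^\sharp$ in an $R$-algebra.

\subsection{Monomial ideals}

Let $v$ and $w$ be finite tuples in $R^\flat$. They make $R$ an algebra over $\cA=\ZZ[X_j^{1/p^\infty},Y_k^{1/p^\infty}]$, with $X_j\mapsto v_j$ and $Y_k\mapsto w_k$. For $d,e\in\NN[1/p]$ let $I_{d,e}\subseteq\cA$ be spanned by the monomials of $X$-degree at least $d$ and $Y$-degree at least $e$. Write $(d,e)\gg(d',e')$ if in each coordinate either the first entry is strictly larger or both entries are zero. When there is only one tuple we write $I_d$, and $I_{>d}=\bigcup_{d'>d}I_{d'}$.

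The ideals $I_dR$ are versions of the angular powers of Gabber and Ramero \cite{GR}, and part (2) below is a statement of Brian\c{c}on--Skoda type. It is important for us that nothing in the statement is completed.

\begin{prop}\label{prop:monomial}
Suppose that $(d,e)\gg(d',e')$.
\begin{enumerate}
\item The map $R\otimes^L_\cA I_{d,e}\to R\otimes^L_\cA I_{d',e'}$ is zero on $H_i$ for $i>0$, and on the kernel of $H_0\to R$.
\item If $s\in R$ satisfies $|s|\leq\|v\|^d\|w\|^e$, then $s\in I_{d',e'}R$.
\end{enumerate}
\end{prop}
\begin{proof}
The Rees algebra $\mathcal{E}=\bigoplus_{d,e}I_{d,e}$ is, like $\cA$, the monoid algebra of a uniquely $p$-divisible monoid. So for every perfectoid $R$-algebra $R'$, the ring
\[P(R')=(R'\otimes^L_\cA\mathcal{E})^\wedge_p=R'\,\widehat\otimes_{(R'\otimes\cA)^\wedge_p}(R'\otimes\mathcal{E})^\wedge_p\]
is perfectoid. Its natural direct summand $M_{d,e}(R')=(R'\otimes^L_\cA I_{d,e})^\wedge_p$ is therefore discrete. Let $\iota\colon M_{d,e}(R')\to R'$ be the natural map, and choose $(d'',e'')$ with $(d,e)\gg(d'',e'')\gg(d',e')$.

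We claim that
\begin{equation}\label{eqn:kernel}
\text{the kernel of }\iota\text{ maps to zero in }M_{d'',e''}(R').
\end{equation}
Choose $k$ with $(k-1)d\geq kd''$ and $(k-1)e\geq ke''$. The multiplication $I_{d,e}^{\otimes k}\to I_{kd'',ke''}$ factors through $\cA\otimes I_{d,e}^{\otimes(k-1)}$, by including the first factor into $\cA$. So if $z''$ is the image of $z$, then $(z'')^k\in P(R')$ is a multiple of $\iota(z)$. As $P(R')$ is reduced, the claim follows.

For a large power $q$ of $p$, consider the ideal $\mathfrak{c}=(X_j^{1/q})_j^{qd'}\,(Y_k^{1/q})_k^{qe'}$ of $\cA$. Rounding exponents down to multiples of $1/q$ shows that $I_{d'',e''}\subseteq\mathfrak{c}\subseteq I_{d',e'}$. The ideal $\mathfrak{c}$ is extended from a polynomial ring over which $\cA$ is free, so it is a perfect $\cA$-module. Thus $R\otimes^L_\cA\mathfrak{c}$ is derived $p$-complete, and the map in (1) factors, compatibly with the maps to $R$, as
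\[R\otimes^L_\cA I_{d,e}\to M_{d,e}(R)\to M_{d'',e''}(R)\to R\otimes^L_\cA\mathfrak{c}\to R\otimes^L_\cA I_{d',e'}.\]
Discreteness and \eqref{eqn:kernel} give (1). We also see that $\iota(M_{d'',e''}(R))\subseteq I_{d',e'}R$.

For (2), in each $V_i$ the element $s$ is a multiple of one of the finitely many elements $v_j^dw_k^e$. So $s\in I_{d,e}R_0$, and $s=\iota(z)$ for some $z\in M_{d,e}(R_0)$. The two pullbacks of $z$ to $M_{d,e}(R_1)$ have the same image under $\iota$. By \eqref{eqn:kernel}, the image $z''\in M_{d'',e''}(R_0)$ of $z$ has equal pullbacks. Now $P(R)\to P(R_0)$ is a $p$-complete arc cover with self-product $P(R_1)$. So $z''$ descends to $P(R)$, and by projection to the summand $M_{d'',e''}(R)$. Since $R\to R_0$ is injective, $s\in\iota(M_{d'',e''}(R))$.
\end{proof}

The next lemma is a simple form of the perfectoid Riemann extension theorem; compare \cite{Bha}.

\begin{lem}\label{lem:division}
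If $g,s\in R$ and $|s|\leq|g|^{1+\delta}$ for some $\delta>0$, then $s\in gR$.
\end{lem}
\begin{proof}
Define $z\in R_0$ to be $s/g$ in the factors where $g\neq0$, and $0$ in the others. Then $gz=s$, and $z^k\in gR_0$ for $k\geq1/\delta$. The difference $y$ of the two images of $z$ in $R_1$ satisfies $gy=0$ and $y^{2k}\in gR_1$. So $y$ is nilpotent, hence zero, and $z\in R$.
\end{proof}

\subsection{Approximation by elements of the tilt}

We start from the approximation lemma of Scholze \cite[Corollary 6.7]{Sch} and Kedlaya and Liu \cite[Section 3.6]{KL}. We include Kedlaya's argument to cover all perfectoid rings.

\begin{lem}\label{lem:approx}
For $g\in R$ and $n\geq1$ there is $\bar g\in R^\flat$ with $\max(|\bar g|,|p|^n)=\max(|g|,|p|^n)$.
\end{lem}
\begin{proof}
For a Witt vector $z=[\bar z]+pz'$ put $z^+=[\bar z]+[\varpi]\eta z'$. Then $z^+\equiv z$ modulo $\xi$, and $([\lambda]z)^+=[\lambda]z^+$. Lift $g$ to $z_0\in\Ainf$ and put $z_{k+1}=z_k^+$.

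We claim that in each $W(V_i^\flat)$ we can write $z_k=[\lambda]y$, where either $y$ is a unit or $\lambda=\varpi^k$. This follows by induction from three observations. If $y$ is a unit, so is $y^+$. If $|\bar y|\leq|\varpi|$, then $[\varpi]$ divides $y^+$. If $|\bar y|>|\varpi|$, then $y^+=[\bar y](1+[\varpi/\bar y]\eta y')$ is $[\bar y]$ times a unit.

Take $\bar g=\bar z_n$. In the first case of the claim $|g|=|\lambda|=|\bar g|$, and in the second both $|g|$ and $|\bar g|$ are at most $|p|^n$.
\end{proof}

This gives no control of $\bar g$ where $g$ is very small. We gain control by giving up a little in the exponent. In the next two proofs, sums of elements of $R^\flat$ are taken in $R^\flat$.

\begin{lem}\label{lem:one}
Let $g\in R$, let $m\geq1$, and let $\alpha>\alpha'>0$ be in $\NN[1/p]$. There is $w\in R^\flat$ with
\[|w|\leq|g|^{\alpha'}\qquad\text{and}\qquad\max(|w|,|p|^m)=\max(|g|^\alpha,|p|^m).\]
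\end{lem}
\begin{proof}
Choose $\alpha=\alpha_0>\alpha_1>\cdots>\alpha'$ in $\NN[1/p]$, and increasing integers $n_j$ with $n_j(\alpha_j-\alpha_{j+1})>m+j$. Let $g_j\in R^\flat$ be given by Lemma~\ref{lem:approx} for $n=n_j$. Then $|g_j|\leq\max(|g_{j+1}|,|\varpi^{n_j}|)$.

Fix $j$. Choose $d<\alpha_j$ in $\NN[1/p]$ with $n_j(d-\alpha_{j+1})\geq m+j$, and a power $q\geq m+j$ of $p$. Proposition~\ref{prop:monomial}(2), for the tuple $(g_{j+1},\varpi^{n_j})$, gives $g_j^{\alpha_j/q}\in I_{d/q}R$. By the choice of $d$, every monomial in $I_{d/q}$ maps to a multiple of $g_{j+1}^{\alpha_{j+1}/q}$ or of $\varpi^{(m+j)/q}$. So
\[g_j^{\alpha_j/q}\in\big(g_{j+1}^{\alpha_{j+1}/q},\ \varpi^{(m+j)/q}\big)\]
in $R$. Since $R/p=R^\flat/\varpi$ and $(m+j)/q\leq1$, the same holds in $R^\flat$. Taking $q$-th powers there, we find $\lambda_j\in R^\flat$ with
\[g_j^{\alpha_j}\equiv\lambda_jg_{j+1}^{\alpha_{j+1}}\pmod{\varpi^{m+j}}.\]

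The elements $s_j=\lambda_0\cdots\lambda_{j-1}g_j^{\alpha_j}$ therefore converge to some $w\in R^\flat$, with $w\equiv s_j$ modulo $\varpi^{m+j}$. As $n_j\alpha_j>m+j$, we get $|w|\leq\max(|g|^{\alpha'},|p|^{m+j})$ for every $j$. This is the first assertion. The second follows from $w\equiv g_0^\alpha$ modulo $\varpi^m$ and $n_0\alpha>m$.
\end{proof}

\begin{prop}\label{prop:two}
For $g\in R$ and $\delta>0$ there are $v_1,v_2\in R^\flat$ with
\[v_1^\sharp,v_2^\sharp\in gR\qquad\text{and}\qquad\max(|v_1|,|v_2|)\geq|g|^{1+\delta}.\]
\end{prop}
\begin{proof}
Choose $\beta\in\NN[1/p]$ with $0<2\beta\leq\delta$, and put $\alpha_j=1+\beta+\beta p^{-j}$ for $j\geq0$. Choose $\alpha_j'\in\NN[1/p]$ strictly between $\alpha_{j+1}$ and $\alpha_j$, and integers $m_j$ with $m_j(\alpha_j'-\alpha_{j+1})>\alpha_j$. Let $w_j$ be given by Lemma~\ref{lem:one} for $(m_j,\alpha_j,\alpha_j')$, and put
\[v_1=\sum_{j\text{ even}}\varpi^jw_j,\qquad v_2=\sum_{j\text{ odd}}\varpi^jw_j.\]
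Both have absolute value at most $|g|^{1+\beta}$, so $v_1^\sharp,v_2^\sharp\in gR$ by Lemma~\ref{lem:division}.

We check the lower bound in a given $V_i$. It is trivial if $g=0$ there. If $p=0$ there, then $|v_1|=|w_0|=|g|^{\alpha_0}$, which suffices. Otherwise write $|g|=|p|^\rho$, and put $\ell_j=j+\alpha_j\rho$ and $\mu=\min_j\ell_j$. There are two cases for each $j$.
\begin{itemize}
\item If $\alpha_j\rho<m_j$, then $|\varpi^jw_j|=|p|^{\ell_j}$.
\item If $\alpha_j\rho\geq m_j$, then $(\alpha_j'-\alpha_{j+1})\rho>1$. Hence $\ell_j\geq j+\alpha_j'\rho>\ell_{j+1}\geq\mu$, and $|\varpi^jw_j|\leq|p|^{j+\alpha'_j\rho}<|p|^\mu$.
\end{itemize}
So the $j$-th term has absolute value $|p|^\mu$ if $\ell_j=\mu$, and smaller absolute value otherwise.

The differences $\ell_{j+1}-\ell_j=1-\rho\beta(p-1)p^{-j-1}$ are nondecreasing, and at most one of them is zero. Thus the minimum is attained at one index or at two consecutive indices, and in particular at most once in each parity. No cancellation occurs, and $\max(|v_1|,|v_2|)=|p|^\mu\geq|p|^{\ell_0}=|g|^{\alpha_0}\geq|g|^{1+\delta}$.
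\end{proof}

Ideals with perfectoid quotient are known to be \emph{topologically} generated by elements with compatible roots; see \cite{DI} and \cite[Lemma 4.6]{IN}. We obtain an algebraic version for all radical ideals.

\begin{cor}\label{cor:radical}
Let $\fa\subseteq R$ be a radical ideal and let $T=R/\fa$.
\begin{enumerate}
\item For every finite tuple $w$ in $R^\flat$ the ideal $(w^{1/p^\infty})\subseteq R$ is radical, and $\fa$ is a filtered union of such ideals.
\item For every nonzero $g\in T$ there is $f\in R^\flat$ whose image in $T$ is a nonzero multiple of $g$.
\item For every finite tuple $v$ in $R^\flat$ and every $d\in\NN[1/p]$, the map $T\otimes^L_\cA I_{>d}\to I_{>d}T$ is an equivalence.
\end{enumerate}
\end{cor}
\begin{proof}
By Proposition~\ref{prop:monomial}(2), the ideal $(w^{1/p^\infty})$ consists of the $s$ with $|s|\leq\|w\|^e$ for some $e>0$. So it is radical. For $g\in R$ and $v_1,v_2$ as in Proposition~\ref{prop:two}, it follows that $\sqrt{gR}=(v_1^{1/p^\infty},v_2^{1/p^\infty})$. This gives (1) and (2).

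For (3) we may assume by (1) that $\fa=(w^{1/p^\infty})$. Passing to the colimit in Proposition~\ref{prop:monomial}(1) shows that $R\otimes^LJ\simeq JR$ when $J$ is $I_{0,>0}$, $I_{>d,0}$ or $I_{>d,>0}$. The last of these ideals is the external tensor product of the first two. Hence $R\otimes^LI_{>d}\simeq I_{>d,0}R$ and $\fa\otimes^LI_{>d}\simeq I_{>d,>0}R$, so
\[T\otimes^LI_{>d}\simeq I_{>d,0}R/I_{>d,>0}R.\]
It remains to show that $I_{>d,0}R\cap\fa\subseteq I_{>d,>0}R$. An element $s$ of the intersection satisfies $|s|\leq\|v\|^{d_1}$ and $|s|\leq\|w\|^e$ for some $d_1>d$ and $e>0$. So $|s|\leq\|v\|^{(1-\theta)d_1}\|w\|^{\theta e}$ for all $0<\theta<1$. Take $\theta\in\NN[1/p]$ small and apply Proposition~\ref{prop:monomial}(2).
\end{proof}

\subsection{\texorpdfstring{Almost $K$-theory}{Almost K-theory}}

For the rest of this section fix a reduced quotient $T$ of $R$, a smooth $T$-algebra $B$, and an element $f\in R^\flat$. Regarding $f$ as a variable, $T$ is an algebra over $\Lambda=\ZZ[f^{1/p^\infty}]$. The ideal $\fm=(f^{1/p^\infty})$ of $\Lambda$ is flat and idempotent, with quotient $\ZZ$. By Corollary~\ref{cor:radical}, the ring $T\otimes^L_\Lambda\ZZ=T/\fm T$ is again a reduced quotient of $R$.

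A map of $\Lambda$-complexes is an \emph{almost equivalence} if $\fm$ kills the homology of its cone, or equivalently if it becomes an equivalence after applying $\fm\otimes_\Lambda-$. A $\Lambda$-linear functor is an \emph{almost equivalence} if it is one on mapping complexes and its image generates the target as a thick subcategory. For a small $T$-linear stable $\infty$-category $\cC$ put
\begin{align*}
N(\cC)&=K(\cC\otimes_TB[t])/K(\cC\otimes_TB),\\
F(\cC)&=\fib\big(N(\cC)\to N(\cC[1/f])\big),\\
F^a(\cC)&=\fib\big(F(\cC)\to F(\cC\otimes_\Lambda\ZZ)\big).
\end{align*}
These functors commute with filtered colimits. We evaluate them on rings and on derived schemes by way of $\perf$. In particular
\begin{equation}\label{eqn:Fa}
F^a(T)=\fib\big(N(T)\to N(T[1/f])\times N(T/\fm T)\big).
\end{equation}
Our aim is to show that this spectrum vanishes.

\begin{lem}\label{lem:almost}
\begin{enumerate}
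\item The functor $F^a$ inverts $T$-linear almost equivalences.
\item Naturally in $\cC$, the spectrum $F^a(\cC)$ is the colimit of a sequence $F(\cC)\to F(\cC)\to\cdots$.
\end{enumerate}
\end{lem}
\begin{proof}
Put $K^a(\cD)=\fib(K(\cD)\to K(\cD\otimes_\Lambda\ZZ))$. Almost equivalences are stable under extension of scalars, so for (1) it suffices to show that $K^a$ inverts them. Write the source as the filtered union of its thick subcategories with one generator. This reduces us to an almost equivalence $E\to E'$ of $\mathbb{E}_1$-algebras over $\Lambda$. The square
\[
\begin{tikzcd}
E\arrow[r]\arrow[d]&E'\arrow[d]\\
E\otimes_\Lambda\ZZ\arrow[r]&E'\otimes_\Lambda\ZZ
\end{tikzcd}
\]
is a pullback, and $(E\otimes_\Lambda\ZZ)\otimes_EE'\simeq E'\otimes_\Lambda\ZZ$. By \cite[Corollary 1.4]{LT}, $K$-theory sends a square with these two properties to a pullback. This proves (1).

For (2), let $\Lambda'=\Lambda\oplus t\fm[t]\subseteq\Lambda[t]$. This inclusion is an almost equivalence, and $\Lambda'\otimes^L_\Lambda\ZZ=\ZZ$. Moreover $\Lambda'$ is the increasing union of the polynomial rings $\Lambda[f^{1/p^n}t]$. Hence
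\[K^a(\cD[t])/K^a(\cD)\simeq K^a(\cD\otimes_\Lambda\Lambda')/K^a(\cD)\simeq K(\cD\otimes_\Lambda\Lambda')/K(\cD)\simeq\colim_nK(\cD[t])/K(\cD).\]
Apply this to $\cD=\cC\otimes_TB$ and to $\cD=\cC\otimes_TB[1/f]$.
\end{proof}

\subsection{Admissible blow-ups}

Call an ideal \emph{admissible} if it is finitely generated and contains a power of $f$. The following is a variant of the homotopy invariance of $K$-theory on Zariski--Riemann spaces \cite{Dah}.

\begin{lem}\label{lem:RZ}
Suppose that $f$ is a nonzerodivisor on $T$. Every class in $\pi_*F^a(T)$ vanishes in $\pi_*F^a(\Bl_IT)$ for some admissible ideal $I$.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:almost}(2) it suffices to prove this for $F$. The class is then defined over a finitely generated subring $T_0\subseteq T$ which contains $f$ and over which $B$ descends to a smooth algebra $B_0$. Define $F_0$ on $T_0$-schemes as $F$ was defined, using $B_0$. It suffices to show that $\colim_IF_0(\Bl_IT_0)=0$, where $I$ runs over the admissible ideals of $T_0$.

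The space $\lim_I\Bl_IT_0$ is spectral of Krull dimension at most $\dim T_0<\infty$. By Zariski descent our colimit is the spectrum of global sections of a sheaf on this space, whose stalks are the values of $F_0$ on the local rings. Sheaves on a spectral space of finite Krull dimension are hypercomplete \cite[Theorem 3.12]{CM}. So it is enough to show that $F_0(O)=0$ for each local ring $O$.

This is clear if $f$ is a unit in $O$, so assume it is not. The element $f$ is a nonzerodivisor on $O$. Every admissible ideal of $O$ is principal, since admissible blow-ups are closed under composition. So each element outside $\bigcap_nf^nO$ divides a power of $f$, and such elements are totally ordered by divisibility. It follows that $V=O/\bigcap_nf^nO$ is a valuation ring with $f\neq0$ and $V/f^n=O/f^n$ for all $n$. Excision for $K$-theory with supports \cite[Theorem 7.1]{TT} gives $F_0(O)\simeq F_0(V)$. This vanishes because smooth algebras over a valuation ring are $K$-regular \cite[Corollary 2.3 and Proposition 2.4]{AMM}.
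\end{proof}

We now recall derived blow-ups, which were introduced into $K$-theory in \cite{KST}. Let $\cX$ be a quasi-compact separated $T$-scheme with a line bundle $M$ and sections $h_0,\dots,h_n$ of $M$. Let $\mathfrak{h}\subseteq\cO_\cX$ be the ideal they define. The derived blow-up $\pi\colon\cW\to\cX$ is the derived zero locus in $\PP^n_\cX$ of the section $h$ of $M\otimes(\cO^{n+1}/\cO(-1))$. Equivalently, it is the derived pullback along $h$ of the blow-up of the zero section in the total space of $M^{\oplus(n+1)}$.

Let $\mathcal{J}$ be the ideal of that zero section. Base change gives $R\pi_*\cO(d)\simeq M^d\otimes Lh^*\mathcal{J}^d$ for $d\geq0$. We draw two consequences.
\begin{enumerate}
\item[(a)] We have $R\pi_*\cO=\cO$, and $R\pi_*$ preserves perfect complexes. So $\pi^*$ has a $T$-linear retraction, and $F^a(\cX)\to F^a(\cW)$ is injective on homotopy groups.
\item[(b)] The natural map $R\pi_*\cO(d)\to\mathfrak{h}^dM^d$ has cone $M^d\otimes\tau_{\geq1}Lh^*(\cO/\mathcal{J}^d)$. This has at most $n+1$ nonzero homology sheaves, and each is killed by $\mathfrak{h}^d$.
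\end{enumerate}

Let $v$ be a finite tuple in $R^\flat$, one of whose entries is a positive power of $f$. Put
\[\cX_v=\proj\bigoplus_{d\in\NN}I_dT.\]
This scheme is covered by the spectra of the subrings $T[(v_k/v_i)^{1/p^\infty}:k]$ of $T[1/v_i]$. The ideal $I_1\cO$ is invertible on it, being generated by $v_i$ on the $i$-th chart. If $vv'$ denotes the tuple of all products $v_iv'_k$, then the charts show that $\cX_{vv'}$ maps to both $\cX_v$ and $\cX_{v'}$.

\begin{lem}\label{lem:toric}
The map $F^a(T)\to F^a(\cX_v)$ is injective on homotopy groups.
\end{lem}
\begin{proof}
The $\cA$-scheme $\proj\bigoplus_{d\in\NN}I_d$ is the limit, along affine maps, of the blow-ups of $\spec\cA$ in the regular sequences $(X_k^{1/q})_k$, where $q$ runs over the powers of $p$. So its derived base change $\cX_v'$ to $T$ is a limit of derived blow-ups of $\spec T$ along affine maps. By (a), the map $F^a(T)\to F^a(\cX'_v)$ is injective on homotopy groups.

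On the $i$-th chart, the closed immersion $\cX_v\to\cX_v'$ is given by
\[\colim_dT\otimes^L_\cA I_d\to\colim_dI_dT,\]
with transition maps multiplication by $X_i$. The module $I_d/I_{>d}$ is killed by all positive powers of the variables, and one of the variables maps to a power of $f$. So this map is an almost equivalence by Corollary~\ref{cor:radical}(3). It follows that $\perf(\cX_v')\to\perf(\cX_v)$ is an almost equivalence, and Lemma~\ref{lem:almost}(1) finishes the proof.
\end{proof}

\begin{prop}\label{prop:injective}
Suppose that $f$ is a nonzerodivisor on $T$. For every admissible ideal $I$, the map $F^a(T)\to F^a(\Bl_IT)$ is injective on homotopy groups.
\end{prop}
\begin{proof}
Choose $h_0,\dots,h_n\in R$ whose images generate $I$, with $h_0=f^\kappa$ for an integer $\kappa\geq1$.

\emph{Step 1: approximating $I$ by invertible ideals.} For $j\geq1$ put $\delta_j=p^{-j}$ and $\epsilon_j=2\kappa\delta_j$. Apply Proposition~\ref{prop:two} to $h_1,\dots,h_n$ with $\delta=\delta_j$, and let $v^{(j)}$ consist of $f^\kappa$ and the resulting $2n$ elements. The entries of $v^{(j)}$ map into $I$, and $\|v^{(j)}\|\geq\|h\|^{1+\delta_j}$. Consequently
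\[|f^{\epsilon_j}h_i|\leq|f^\kappa|^{\delta_j}\,\|h\|^{1+\delta_j}\leq\|v^{(j)}\|^{1+\delta_j}.\]
By Proposition~\ref{prop:monomial}(2), the element $f^{\epsilon_j}h_i$ lies in the ideal $I_1R$ of the tuple $v^{(j)}$.

Put $\cX_j=\cX_{v^{(1)}\cdots v^{(j)}}$. These schemes form a tower, and $f$ is a nonzerodivisor on each. On $\cX_j$ the tuple $v^{(j)}$ generates an invertible ideal $L_j$, and we have just seen that $f^{\epsilon_j}I\cO\subseteq L_j\subseteq I\cO$. The invertible fractional ideal $M_j=f^{-2\epsilon_j}L_j\subseteq\cO[1/f]$ then satisfies
\begin{equation}\label{eqn:sandwich}
f^{2\epsilon_j}M_j\subseteq I\cO\subseteq M_j.
\end{equation}
Since $2\epsilon_{j+1}\leq\epsilon_j$, on $\cX_{j+1}$ we also have
\[M_{j+1}\subseteq f^{-2\epsilon_{j+1}}I\cO\subseteq f^{-2\epsilon_{j+1}-\epsilon_j}L_j\cO\subseteq M_j\cO.\]

\emph{Step 2: two towers.} Let $\cW_j\subseteq\PP^n_{\cX_j}$ be the derived blow-up of $\cX_j$ in the sections $h_0,\dots,h_n$ of $M_j$. Let $\cZ_j=\proj\bigoplus_dI^d\cO_{\cX_j}\subseteq\PP^n_{\cX_j}$ be the ordinary blow-up. The inclusions $M_{j+1}\subseteq M_j\cO$ preserve the sections $h_i$, so they give maps $\cW_{j+1}\to\cW_j$. The section cutting out $\cW_j$ vanishes on $\cZ_j$, so there are compatible closed immersions $\cZ_j\to\cW_j$. We claim that
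\begin{equation}\label{eqn:towers}
\colim_j\perf(\cW_j)\to\colim_j\perf(\cZ_j)
\end{equation}
is an almost equivalence.

Both sides are generated by pullbacks of perfect complexes from the schemes $\PP^n_{\cX_k}$. By the projection formula it suffices to show, for fixed $k$, that the colimits over $j\geq k$ of the derived pushforwards of $\cO_{\cW_j}$ and of $\cO_{\cZ_j}$ to $\PP^n_{\cX_k}$ are almost equivalent. We test this on the product of an affine open $U\subseteq\cX_k$ with a standard chart of $\PP^n$. Let $U_j\subseteq\cX_j$ be the preimage of $U$. The map in question is
\[\colim_d\colim_jR\Gamma(U_j,R\pi_*\cO_{\cW_j}(d))\to\colim_d\colim_jR\Gamma(U_j,I^d\cO),\]
where the transition maps in $d$ are multiplication by the coordinate that defines the chart.

By \eqref{eqn:sandwich}, the ideal $\mathfrak{h}=IM_j^{-1}$ contains $f^{2\epsilon_j}$. So by (b), the cone of the $(d,j)$-th map has homology killed by $f^{2(n+1)d\epsilon_j}$. For fixed $d$ this exponent tends to zero as $j\to\infty$. Hence the inner colimit is an almost equivalence for each $d$, and the claim follows.

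\emph{Step 3: conclusion.} By Lemma~\ref{lem:toric} and (a), each composite $F^a(T)\to F^a(\cX_j)\to F^a(\cW_j)$ is injective on homotopy groups. So is the map to the colimit over $j$. By \eqref{eqn:towers} and Lemma~\ref{lem:almost}(1), that colimit is $\colim_jF^a(\cZ_j)$. Finally $\cZ_j\to\spec T$ factors through $\Bl_IT$, since $I$ is invertible on $\cZ_j$.
\end{proof}

\begin{cor}\label{cor:split}
For every reduced quotient $T$ of $R$ and every $f\in R^\flat$, the map
\[N(T)\to N(T[1/f])\times N(T/\fm T)\]
is an equivalence.
\end{cor}
\begin{proof}
By \eqref{eqn:Fa} we must show that $F^a(T)=0$. The image $T'$ of $T$ in $T[1/f]$ is a reduced quotient of $R$ on which $f$ is a nonzerodivisor. Since $T$ is reduced, $\fm$ kills the kernel of $T\to T'$. So $F^a(T)\simeq F^a(T')$ by Lemma~\ref{lem:almost}(1). Lemma~\ref{lem:RZ} and Proposition~\ref{prop:injective}, applied to $T'$, show that $F^a(T')=0$.
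\end{proof}

\section{Final computations}

We can now prove the two theorems of the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:regular}]
Polynomial rings over a smooth algebra are smooth. So it suffices to show that $N(T)=K(B[t])/K(B)$ vanishes for every smooth $T$-algebra $B$.

Suppose that $z\in\pi_nN(T)$ is nonzero. Since $N$ commutes with filtered colimits, Zorn's lemma gives a radical ideal of $T$ that is maximal among those modulo which $z$ stays nonzero. Replace $T$ by the quotient, and $B$ by its base change. Then $z$ is nonzero, but it vanishes over every proper reduced quotient of $T$.

Let $g\in T$ be nonzero, and choose $f$ as in Corollary~\ref{cor:radical}(2). Then $T/\fm T$ is a proper reduced quotient, so Corollary~\ref{cor:split} shows that $z$ is nonzero over $T[1/f]$. This ring is a $T[1/g]$-algebra, so $z$ is nonzero over $T[1/g]$.

If $gg'=0$ for some $g'\neq0$, then $T\to T[1/g]$ factors through the proper quotient $T/\sqrt{g'T}$, which is impossible. So $T$ is a domain. Passing to the colimit over $g$, we see that $z$ is nonzero over the fraction field $L$ of $T$. But $B\otimes_TL$ is regular noetherian, so $N(L)=0$ by Quillen's theorem. This is a contradiction.

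Finally, a perfectoid Tate ring is obtained from its perfectoid ring of power-bounded elements by inverting one element \cite[Lemma 3.20]{BMS1}, so it is smooth over that ring.
\end{proof}

\begin{cor}\label{cor:HKR}
The natural map $\Omega^*\to\hh_*(R[1/p]/\QQ)=\pi_*\thh(R)[1/p]$ is an isomorphism. The map $\pi_j\thh(R)[1/p]\to\pi_j\thh(R;\ZZ_p)[1/p]$ is bijective for $j=0$ and zero for $j>0$.
\end{cor}
\begin{proof}
For any commutative $\QQ$-algebra $C$, consider the Hodge decomposition of $\hh_j(C/\QQ)$. Its top summand is $\Omega^j_{C/\QQ}$. The summands $\hh_j^{(i)}(C/\QQ)$ with $i<j$ are direct summands of $NK_{j+1}(C)$, by \cite[Theorem 0.1]{CHWW}. For $C=R[1/p]$ they vanish by Theorem~\ref{thm:regular}, which proves the first assertion.

The second map is a map of graded rings. Its source is generated in degrees $0$ and $1$, and its target is $R[1/p][\sigma]$ with $|\sigma|=2$ by \cite[Theorem 6.1]{BMS2}. The second assertion follows.
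\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:regular} and \eqref{eqn:fiber} we have $K(A,(x,y))\simeq X$. This spectrum is connective and $p$-local by Lemma~\ref{lem:filtration}. So its negative homotopy groups vanish, and its profinite completion is $X^\wedge_p$. Part (1) now follows from Proposition~\ref{prop:padic}.

For (2), the arithmetic square and Proposition~\ref{prop:padic} give exact sequences
\[0\to\pi_{2r}X\to\WW(r)\oplus\pi_{2r}X[1/p]\to\WW(r)[1/p]\to\pi_{2r-1}X\to\pi_{2r-1}X[1/p]\to0.\]
By Proposition~\ref{prop:ghost} and Corollary~\ref{cor:HKR},
\[\pi_nX[1/p]\cong\bigoplus_{m\in G}\Omega^{n-2l(m)}.\]
The number of $m\in G$ with $l(m)\leq j$ is $(2j+1)c$; this is the length formula recalled in the introduction of \cite{HN}. So the summands with $2l(m)<n$ make up $D_n$. In particular $\pi_{2r-1}X[1/p]\cong D_{2r-1}$ for $r\geq1$.

The same two results describe the map
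\[\pi_{2r}X[1/p]\to\pi_{2r}X^\wedge_p[1/p]\cong\bigoplus_{m\in G,\ l(m)\leq r}R[1/p]\,\sigma^{r-l(m)}.\]
It kills $D_{2r}$, and it sends the remaining summands isomorphically onto the summands with $l(m)=r$. These form the kernel of the projection to $\pi_{2r}(X^{<r})^\wedge_p[1/p]$. By Proposition~\ref{prop:padic}, that projection is the restriction map $\WW(r)[1/p]\to\WW(r-1)[1/p]$.

Cancelling the summands with $l(m)=r$ from the exact sequence gives
\[\pi_{2r}X\cong\ker\big(\WW(r)\to\WW(r-1)[1/p]\big)\oplus D_{2r}.\]
As $\WW(r)\to\WW(r-1)$ is onto, for $r\geq1$ it also gives an exact sequence
\[0\to\WW(r-1)\otimes\QQ_p/\ZZ_p\to\pi_{2r-1}X\to D_{2r-1}\to0.\]
The left-hand group is divisible, so this sequence splits.
\end{proof}

\end{document}
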